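\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[The planar wave equation with a critical potential]{Strichartz and decay estimates for the planar wave equation with a potential of critical decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05; 35B34, 35B45}
\keywords{wave equation, dimension two, reversed Strichartz estimates, threshold resonances}

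\begin{document}
\begin{abstract}
We consider the wave equation on $\R^2$ with a large potential in $L^1\cap L^p$, $p>1$, that satisfies a scale-invariant Kato condition at infinity. We prove that the reversed and the direct Strichartz estimates with finite spatial exponents hold in the entire free range if and only if there is no $p$-wave resonance. With one logarithmic weight on the potential we also obtain pointwise kernel bounds and, when zero is regular, integrable decay in time. Examples show that the Kato condition cannot be dropped and that the power of the logarithm cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Results}
This paper is about the equation
\be
f_{tt}-\Delta f+Vf=F,\qquad (f,f_t)|_{t=0}=(f_0,f_1),
\ee
on $\R\times\R^2$, with $V$ real. Let $P$ be the spectral projection of $H=-\Delta+V$ on $(0,\infty)$ and put
$$
C(t)=\cos(t\sqrt H)P,\qquad S(t)=\frac{\sin(t\sqrt H)}{\sqrt H}P,\qquad \ell(x)=1+\log_+|x|.
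$$
The dispersive part of the solution is $C(t)f_0+S(t)f_1+\int_0^tS(t-\tau)F(\tau)\,d\tau$.

Beceanu \cite[Theorem 1.1]{Bec} estimated it in the reversed norms $L^q_xL^r_t$. He assumed that $\ell^2V\in L^1$, that zero is a regular point of the spectrum, and that $V$ obeys a further condition which implies $V\in L^p$ for some $p>1$. His homogeneous estimates require $q\ge8$. We remove the weight, find the exact condition at zero energy, and reach the full range of exponents. Our hypothesis is
\be\label{V}
V\in L^1\cap L^p\ \text{for some }p>1,\qquad
\lim_{|y|\to\infty}\int|V(x)|\log_+\frac{|y|}{|x-y|}\,dx=0.
\ee
The $L^1$ norm and the last integral are invariant under $V\mapsto\lambda^2V(\lambda\,\cdot)$, $y\mapsto y/\lambda$. For $V\in L^1\cap L^p$ the limit vanishes if $\ell V\in L^1$, or if $V=O(|x|^{-2})$ at infinity, or if $V$ is radial.

\begin{definition}
A \emph{$p$-wave resonance} is a solution of $H\psi=0$ with $\psi(x)=c\cdot x/|x|^2+o(1/|x|)$ at infinity and $c\ne0$. Zero is \emph{regular} if $H\psi=0$ has no nonzero bounded solution.
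\end{definition}

Regularity in the sense of \cite{JN,Bec} implies regularity in this sense. The next theorem allows $s$-wave resonances, zero eigenvalues, and infinitely many negative eigenvalues. All estimates are stated for Schwartz functions.

\begin{theorem}\label{main}
Assume \eqref{V}.

\emph{(a)} Let $2<q<\infty$, $1\le r\le\infty$, and $s=1-\frac2q-\frac1r$. The estimate
\be\label{rev}
\|e^{it\sqrt H}Pf\|_{L^q_xL^r_t}\les\|f\|_{\dot H^s}
\ee
holds if and only if $q\ge6$, $r\ge2$, and $H$ has no $p$-wave resonance. The estimate
\be\label{dir}
\|e^{it\sqrt H}Pf\|_{L^r_tL^q_x}\les\|f\|_{\dot H^s}
\ee
holds if and only if $\frac2r+\frac1q\le\frac12$ and $H$ has no $p$-wave resonance. If \eqref{rev} holds and $q>6$, it also holds with the Lorentz norm $L^{q,2}_xL^{r,2}_t$, where $L^{\infty,2}:=L^\infty$. In all these cases the same norm of $S(t)f$ is $\les\|f\|_{\dot H^{s-1}}$.

\emph{(b)} Let $1<q_1,q_2<\infty$, $1\le r_1,r_2\le\infty$, and $\frac2{q_1}+\frac1{r_1}+2=\frac2{q_2}+\frac1{r_2}$. Each of the estimates
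\begin{align}
\Big\|\int_{-\infty}^tS(t-\tau)F(\tau)\,d\tau\Big\|_{L^{q_1}_xL^{r_1}_t}&\les\|F\|_{L^{q_2}_xL^{r_2}_t},\label{inS}\\
\Big\|\int_{-\infty}^tC(t-\tau)F(\tau)\,d\tau\Big\|_{L^{q_1}_xL^{r_1}_t}&\les\|\nabla F\|_{L^{q_2}_xL^{r_2}_t}\label{inC}
\end{align}
holds if and only if it holds for $V=0$ and $H$ has no $p$-wave resonance.
\end{theorem}

\begin{remark}
The corner $(q,r)=(6,\infty)$ of \eqref{rev} uses the free maximal estimate recently proved in \cite{ALW}; see also \cite{LZ}. Nothing else depends on these preprints.

We do not determine the exact free range in (b). Let $\theta=\frac1{r_2}-\frac1{r_1}$ and $1<r_2,r_1<\infty$. The range contains $0<\theta\le\frac12$, by \cite{Bec}. For \eqref{inS} it also contains all exponents with $0<\theta\le\frac23$, $q_2<\frac43$, $q_1>4$, and $r_2\le2\le r_1$. Indeed, there $\|(-\Delta-\mu^2\mp i0)^{-1}\|_{L^{q_2}\to L^{q_1}}\les\mu^{-\theta}$ (see \cite{Ev}), and one applies Plancherel's theorem, Minkowski's inequality, and Sobolev embedding in $t$.
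\end{remark}

Bounds that are pointwise in $x$ cost exactly one logarithm. Below, $\lambda$ is a dyadic number and $\varphi\in C_c^\infty((\frac12,2))$. Put
$$
\mc G_T(x,y)=\min(\ell(x),\ell(y))+\log_-(T+|x-y|).
$$

\begin{theorem}\label{decay}
Assume that $\ell V\in L^1$ and that $V\in L^p$ for some $p>1$.

\emph{(a)} If there is no $p$-wave resonance, then \eqref{rev} holds for $q=\infty$, $2\le r<\infty$, and
\begin{gather}
\|e^{it\sqrt H}\varphi(\sqrt H/\lambda)P\|_{L^1\to L^\infty}\les\lambda^2\jb{\lambda t}^{-1/2},\label{disp}\\
\|S(t)(x,y)\|_{L^m_t}\les|x-y|^{-1+1/m},\qquad1<m<2.\label{Lm}
\end{gather}
The last bound also holds for $m=2$, with the norm $L^{2,\infty}_t$.

\emph{(b)} If zero is regular, then moreover
\begin{gather}
\int_T^\infty|S(t)(x,y)|\,dt\les\mc G_T(x,y),\qquad T\ge0,\label{int}\\
\int_T^\infty|S(t)(x,y)|\,dt\les\frac{\ell(x)\ell(y)}{\ell(T)},\qquad T\ge1,\label{tail}\\
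\|C(t)f\|_{L^\infty_xL^1_t}\les\|\nabla f\|_{L^1},\label{cos}\\
\int|g|\sup_t|e^{it\sqrt H}Pf|\,dx\les\|H^{1/2}Pf\|_{L^2}\Big(\iint\mc G_0(x,y)|g(x)g(y)|\,dx\,dy\Big)^{1/2}.\label{max}
\end{gather}
\end{theorem}

In \cite{Bec}, \eqref{int} is proved for $T=1$ with $\ell(x)\ell(y)$ on the right, and \eqref{cos} with a loss of $\ell(x)$, both for $\ell^2V\in L^1$. The analogue of \eqref{tail} there requires $\ell^4V\in L^1$ and has $\ell(x)^2\ell(y)^2$ in the numerator. Estimate \eqref{max} is the energy-level maximal estimate of \cite{Bec}, with $\ell^{1/2}$ now sufficient as a weight in place of $\ell$.

\begin{proposition}\label{sharp}
\emph{(a)} The potential $V=-\one_{|x|>e^2}|x|^{-2}(\log|x|)^{-2}$ satisfies \eqref{V} and $\ell^\alpha V\in L^1$ for every $\alpha<1$, and zero is regular. Nevertheless \eqref{disp}, \eqref{int}, and \eqref{tail} fail.

\emph{(b)} There is a real $V\in L^1\cap L^\infty$ without $p$-wave resonances for which \eqref{rev} and \eqref{dir} fail for all $2<q<\infty$ and all $r$.
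\end{proposition}

We have not settled whether the local Kato condition can replace $V\in L^p$.

\subsection{History of the problem}
In three dimensions, reversed Strichartz estimates for scaling-critical potentials are due to Beceanu and Goldberg \cite{BG2}, who used the operator-valued Wiener theorem of \cite{BG1}. The paper \cite{Bec} brought this method to the plane. Reversed estimates on manifolds appear in \cite{SSWZ}. For the free case of \eqref{rev} with $r=\infty$ and $q>6$, see \cite{CLL}.

The threshold obstructions in the plane were classified by Jensen and Nenciu \cite{JN}. Green \cite{Gr} and Toprak \cite{To} proved wave decay estimates in their presence, for polynomially decaying potentials. After \cite{Y1,EGG}, Yajima \cite{Y2} showed that the wave operators are bounded on all $L^q$, $1<q<\infty$, exactly when there is no $p$-wave resonance. Cheng, Miao, and Yao \cite{CMY} reproved the positive part for $|V|\les\jb x^{-8-}$ and settled $q=1,\infty$.

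Thus the role of $p$-wave resonances was identified by Yajima. For rapidly decaying $V$, his theorem already transfers the free estimates \eqref{dir}, and \eqref{rev} with $r<\infty$, to $H$. Our contribution is to reach critical decay, and to include the maximal and the inhomogeneous reversed estimates. The hypothesis $\ell V\in L^1$ is the planar counterpart of the one-dimensional condition $\jb xV\in L^1$ of \cite{EKMT}.

Under \eqref{V} the resolvent expansions of \cite{JN} are unavailable. Instead we prove, uniformly over dyadic frequencies, that distorted plane waves are superpositions of space-time translates of free ones. This is similar in spirit to the structure formulas of \cite{BS}. At medium and high energies we adapt the Wiener argument of \cite{BG1,Bec}. At a low frequency $\lambda$ we treat the disc $|x|\le1/\lambda$ as a black box, as in \cite{SZ}, and control its interior by Fredholm theory in weighted spaces, as in \cite{Mc}. Zero eigenfunctions are removed by orthogonality, and the $s$-wave channel by conservation of flux.

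\section{Preliminaries}
\subsection{Notations}
Implicit constants may depend on $V$, on exponents, and on cutoffs, but not on $\lambda$. We assume \eqref{V} with $p\le\frac32$, as we may, and define $H$ by its quadratic form. Solutions of $Hu=zu$ are continuous distributional solutions; they lie in $W^{2,p}_{loc}\subset H^1_{loc}$. Functions of $\sqrt H$ include the factor $P$.

Fix a real radial $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ on $B=\{|x|\le1\}$, and let $\chi_R=\chi(\cdot/R)$. We write commutators in the form
\be\label{comm}
[-\Delta,\chi_R]u=u\Delta\chi_R-2\operatorname{div}(u\nabla\chi_R).
\ee
Let $G_\mu(x)=\frac i4H_0^{(1)}(\mu|x|)$ and $G_0(x)=-\frac1{2\pi}\log|x|$. The same symbols denote the convolution operators. Put
$$
b(x)=\jb x^{-1/2}+\log_-|x|,\quad V_\lambda=\lambda^{-2}V(\cdot/\lambda),\quad H_\lambda=-\Delta+V_\lambda,\quad I=[\tfrac12,2].
$$
Note that $b\in L^q$ for $4<q<\infty$. Let $X_\beta$ be the space of continuous functions with norm $\sup\jb x^\beta|u(x)|$.

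A \emph{kernel} $\tau$ is a Borel family $(\tau_x)_{x\in\R^2}$ of finite complex measures on $\R\times\R^2$. It \emph{represents} the operators
$$
F\mapsto\int e^{i\mu t}F(y)\,d\tau_x(t,y),\qquad\mu\in I.
$$
Kernels are multiplied by composition in space and convolution in time, which corresponds to composing these operators. The unit is $1_x=\delta_{(0,x)}$. For $j=0,1$ let
$$
N_j(\tau,x)=\int(1+|t|+|x-y|)^{j/2}\,d|\tau_x|(t,y),\qquad N_j(\tau)=\sup_xN_j(\tau,x).
$$
The weight is submultiplicative and subadditive. Hence $N_j(\sigma\tau,x)\le N_j(\sigma,x)N_j(\tau)$ and $N_1(\tau^n)\le nN_0(\tau)^{n-1}N_1(\tau)$. Summing the Neumann series gives
\be\label{neu}
N_0(\tau)\le\tfrac12\quad\Longrightarrow\quad N_1((1+\tau)^{-1})\le1+4N_1(\tau).
\ee

\subsection{Basic properties}
Let $L(x,y)=\log_+\frac{\jb x}{2|x-y|}$, which vanishes unless $\jb x\sim\jb y$. By \eqref{V}, $\sup_x\int(1+L)|V(y)|\,dy$ is finite and
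\be\label{small1}
\lim_{R\to\infty}\sup_x\int_{|y|>R}(1+L(x,y))|V(y)|\,dy=0.
\ee
Since $\log_+\frac{|y|}{|x-y|}\les1+L(x,y)$, rescaling gives, for every $r>0$,
\be\label{small2}
\lim_{\lambda\to0}\sup_x\int_{|y|\ge r}(1+\log_-|x-y|)|V_\lambda(y)|\,dy=0.
\ee

Suppose that $m(\mu)$ is holomorphic on a fixed complex neighborhood of $I$, with values in a Banach space, and that $\|e^{-i\mu d}m(\mu)\|\le A$ there for some $d\in\R$. Multiplying by a cutoff and using Cauchy's estimates, we get
\be\label{hol}
m(\mu)=\int e^{i\mu t}k(t)\,dt\quad(\mu\in I),\qquad\|k(t)\|\les A\jb{t-d}^{-3}.
\ee
Near $I$ the Hankel asymptotics give $|e^{-i\mu|x|}G_\mu(x)|\les b(x)$ and $|e^{-i\mu|x|}\nabla G_\mu(x)|\les|x|^{-1}+|x|^{-1/2}$. So for any potential $W$, the operators $G_\mu W$ are represented by a kernel $\tau$ with
\be\label{free}
N_0(\tau,x)\les(b*|W|)(x),\qquad N_1(\tau,x)\les\int(1+\log_-|x-y|)|W(y)|\,dy.
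\ee
Likewise, the convolution kernel $K^0$ of $e^{it\sqrt{-\Delta}}\varphi(\sqrt{-\Delta})$ satisfies
\be\label{K0}
|K^0(t,x)|+|\nabla K^0(t,x)|\les\jb x^{-1/2}\jb{|t|-|x|}^{-3}.
\ee

\begin{lemma}\label{inv}
For each $\mu>0$, the operator $1+G_\mu V$ is invertible on the bounded continuous functions, and on the bounded Borel functions.
\end{lemma}

The proof is in Appendix \ref{appA}. Define the distorted plane waves $e(\cdot,\xi)=(1+G_{|\xi|}V)^{-1}e^{i\xi\cdot x}$. The operator $G_\mu V$ is norm continuous on $\{\operatorname{Re}\mu>0,\ \im\mu\ge0\}$, and $\im G_\mu(x)=\frac1{8\pi}\int_{S^1}e^{i\mu\vartheta\cdot x}d\vartheta$ for $\mu>0$. So Stone's formula and the resolvent identity give the usual expansion
\be\label{exp}
\Phi(\sqrt H)(x,y)=\frac1{4\pi^2}\int\Phi(|\xi|)\,e(x,\xi)\overline{e(y,\xi)}\,d\xi
\ee
for bounded $\Phi$ with compact support in $(0,\infty)$. We write $\tilde f(\xi)=\int\overline{e(y,\xi)}f(y)\,dy$.

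At zero energy we use the integral operators with kernels
\begin{gather*}
\Gamma_+(x,y)=G_0(x-y)+\frac{\log\jb x}{2\pi},\qquad\Gamma_-(x,y)=\Gamma_+(y,x),\\
\Gamma_2(x,y)=\Gamma_+(x,y)-\frac{x\cdot y}{2\pi\jb x^2}.
\end{gather*}
With $\varrho=\jb y/\jb x$, Taylor's formula gives
\be\label{Gam}
|\Gamma_\pm|\les\log(1+\varrho^{\pm1})+L,\qquad|\Gamma_2|\les\min(\varrho,\varrho^2)+L.
\ee
Thus $\Gamma_\pm V$ is bounded on $X_\beta$ for $0<\pm\beta\le1$, and $\Gamma_2V$ is bounded on $X_\beta$ for $1\le\beta\le2$. In each case the \emph{tail} $\Gamma V\one_{|y|>R}$ tends to zero in norm, by \eqref{small1}. By the Arzel\`a--Ascoli theorem it follows that $\Gamma_\pm V$ is compact on $X_\beta$ for $0<\pm\beta<1$.

We shall often use the following \emph{bootstrap}. Let $Y'\subset Y$ be two weighted spaces with supremum norms on which the tail of $\Gamma V$ tends to zero, and suppose that $\Gamma$ maps compactly supported $L^p$ functions into $Y'$. If $\psi\in Y$ and $\psi+\Gamma V\psi\in Y'$, then $\psi\in Y'$. Indeed, $1+\Gamma V\one_{|y|>R}$ is invertible on both spaces for large $R$, and it maps $\psi$ into $Y'$.

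\begin{lemma}\label{zero}
Let $\mc N$ be the space of solutions of $H\psi=0$ that belong to some $X_\beta$, $\beta>0$. Then $\dim\mc N<\infty$, and $\int V\psi=0$ for $\psi\in\mc N$. If there is no $p$-wave resonance, then $\mc N\subset X_2$.
\end{lemma}

\begin{proof}
We have $\int V\psi=\lim_R\int\psi\Delta\chi_R=0$. Hence $\psi+\Gamma_+V\psi$ is harmonic. It decays, so it vanishes. The bootstrap gives $\psi\in X_1$, and compactness on $X_{1/2}$ gives $\dim\mc N<\infty$. Next,
$$
\psi=\frac{c\cdot x}{\jb x^2}-\Gamma_2V\psi,\qquad c=-\frac1{2\pi}\int yV\psi\,dy.
$$
By \eqref{Gam}, $\jb x|\Gamma_2V\psi(x)|\les\int(\min(1,\varrho)+L)|V|\,dy$, which tends to zero as $|x|\to\infty$. If there is no $p$-wave resonance, then $c=0$, and the bootstrap with $\Gamma_2$ gives $\psi\in X_2$.
\end{proof}

\section{Proof of the main statement}
Up to and including Lemma \ref{sob}, we assume that there is no $p$-wave resonance. We first control a low energy solution inside one wavelength.

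\begin{lemma}\label{interior}
There is $r_0\in(0,\frac1{10})$ with the following property. Let $\lambda\le r_0$, $R=r_0/\lambda$, and $\mu\in\C$ with $\frac14\le|\mu|\le4$. Let $Hu=\lambda^2\mu^2u$ on $\{|x|<3R\}$ and put $M=\sup_{R\le|x|\le2R}|u|$. Then
\be\label{intest}
|u(x)|\les w_\lambda(x)M,\qquad|x|\le2R,
\ee
where $w_\lambda(x)=1+(\lambda\jb x)^{-\beta}$ and $\beta\in(0,1)$ is arbitrary.
\end{lemma}

\begin{proof}
Let $(\psi_j)$ be a real basis of $\mc N\subset X_2$. For $U\in X_\beta$ we have
\be\label{coer}
\|U\|_{X_\beta}\les\|U+\Gamma_+VU\|_{X_\beta}+\Big|\int VU\Big|+\sum_j\Big|\int U\psi_j\Big|.
\ee
Indeed, if the right side vanishes, then $U$ belongs to $\mc N$ and is orthogonal to it, so $U=0$. As $\Gamma_+V$ is compact, \eqref{coer} follows.

Take $U=\chi_Ru$, $z=\lambda^2\mu^2$, and $g=[-\Delta,\chi_R]u$, so that $HU=zU+g$. Since $U$ has compact support,
$$
U+\Gamma_+VU=\Gamma_+(zU+g),\quad\int VU=\int(zU+g),\quad z\int U\psi_j=-\int g\psi_j.
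$$
By \eqref{Gam}, $\|\Gamma_+f\|_{X_\beta}+|\int f|\les\|f\|_{X_{2+\beta}}$. By \eqref{comm}, \eqref{Gam}, and $|\nabla_y\Gamma_+|\les|x-y|^{-1}$, we have $|\int g|\les M$ and $|\Gamma_+g(x)|\les M\log(1+R/\jb x)$. The interior gradient estimate for $\Delta\psi_j=V\psi_j$ gives
$$
\|\nabla\psi_j\|_{L^1(R\le|x|\le2R)}\les R(1+\|V\|_{L^1})\sup_{|x|\ge R/2}|\psi_j|\les R^{-1}.
$$
So $|\int g\psi_j|\les MR^{-2}$. As $|z|R^2\sim r_0^2$, this means that
\be\label{orth}
\Big|\int U\psi_j\Big|\les r_0^{-2}M.
\ee
Altogether, with a constant independent of $r_0$,
$$
\|U\|_{X_\beta}\le C_\beta\big(\|zU\|_{X_{2+\beta}}+r_0^{-2}MR^\beta\big).
$$
The first term is $\les r_0^2\|U\|_{X_\beta}$. Fix $r_0$ so that it can be absorbed when $\beta=\frac12$. Then $|U|\les M(R/\jb x)^{1/2}$. This implies $\|zU\|_{X_{2+\beta}}\les MR^\beta$ for every $\beta\in(0,1)$, and the lemma follows.
\end{proof}

Call a family of bounded positive weights $w_\lambda$ \emph{admissible} if it satisfies \eqref{intest} and if, for each $c>0$, $w_\lambda(x)\sim1$ on the set $\lambda\jb x\ge c$. Section \ref{secdecay} provides better admissible weights. In rescaled variables we write $w(x)=w_\lambda(x/\lambda)$ and split
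$$
V_\lambda=V^i+V^o,\qquad V^i=\one_BV_\lambda.
$$

\begin{lemma}\label{box}
There are $\lambda_0>0$ and a complex neighborhood $\mc O$ of $I$ such that $1+G_\mu V^i$ is invertible on $C(B)$ for $\lambda\le\lambda_0$ and $\mu\in\mc O$. If $u+G_\mu V^iu=F$ on $B$ and $(\Delta+\mu^2)F=0$ on $\{|x|<\frac12\}$, then for any admissible weight
\be\label{boxest}
\begin{aligned}
|u(x)|&\les w(x)\|F\|_{C(B)},&&|x|\le1,\\
|e^{-i\mu|x|}G_\mu V^iu(x)|&\les|x|^{-1/2}\|F\|_{C(B)},&&|x|\ge1.
\end{aligned}
\ee
\end{lemma}

\begin{proof}
Let $M=\sup_{r_0\le|x|\le1}|u|$. We have $H_\lambda u=\mu^2u$ on $\{|x|<\frac12\}$, so $|u|\les wM$ on $B$. Applying $G_\mu$ to $(-\Delta-\mu^2)(\chi_{r_0}u)$ gives
\be\label{glue}
G_\mu V^iu=-\chi_{r_0}u+G_\mu[-\Delta,\chi_{r_0}]u+G_\mu(1-\chi_{r_0})V^iu
\ee
on $\R^2$. By \eqref{small2}, both bounds in \eqref{boxest} therefore hold with $M$ in place of $\|F\|_{C(B)}$. It suffices to prove $M\les\|F\|_{C(B)}$, since the case $F=0$ then gives invertibility by the Fredholm alternative.

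If this fails for all $\lambda_0$ and $\mc O$, there are $\lambda_n\to0$, $\mu_n\to\mu\in I$, and solutions $u_n$ with $M_n=1$ and $F_n\to0$. By Lemma \ref{interior}, $|u_n|\les|x|^{-1/2}$.

Let $D$ be a disc compactly contained in $\{0<|x|<\frac12\}$. By \eqref{small2}, $G_0(\one_DV_{\lambda_n}u_n)$ tends to zero uniformly on $D$ and in $W^{1,1}(D)$. Its sum with $u_n$ is bounded and has bounded Laplacian on $D$. So a subsequence of $u_n$ converges, locally uniformly and in $W^{1,1}_{loc}$, to a solution $u$ of $(\Delta+\mu^2)u=0$ on $\{0<|x|<\frac12\}$. By \eqref{glue} and \eqref{small2}, $u_n$ also converges uniformly on $\{2r_0\le|x|\le1\}$, to $-G_\mu[-\Delta,\chi_{r_0}]u$. This formula extends $u$ to a solution on $\R^2\setminus\{0\}$, which is nonzero because $M_n=1$.

By the addition theorem for $H_0^{(1)}$ and Bessel's equation, the $k$-th angular Fourier coefficient of $u$ is a multiple of $H_k^{(1)}(\mu|x|)$. Since $|u|\les|x|^{-1/2}$ near the origin, only $k=0$ occurs. Thus $u=cG_\mu$ with $c\ne0$. On the other hand, since $V$ is real,
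$$
\im\int\overline{u_n}\,\nabla\chi_{r_0}\cdot\nabla u_n=\im(\mu_n^2)\int\chi_{r_0}|u_n|^2\to0.
$$
The left side tends to $-|c|^2/4$, because $\im(\overline{G_\mu}\partial_rG_\mu)=1/(8\pi|x|)$. This is a contradiction.
\end{proof}

We come to the main technical result. The distorted plane waves of $H_\lambda$ are $e_\lambda(x,\xi)=e(x/\lambda,\lambda\xi)$.

\begin{proposition}\label{structure}
For every dyadic $\lambda$ there is a kernel $\omega$ such that
\be\label{rep}
e_\lambda(x,\xi)=\int e^{i(|\xi|t+\xi\cdot y)}\,d\omega_x(t,y),\qquad|\xi|\in I.
\ee
Put $a(x)=N_0(\omega-1,x)$. For every admissible weight and every $4<q<\infty$, uniformly in $\lambda$,
\be\label{om}
N_1(\omega,x)\les w(x),\qquad\|a\|_{L^q}\les1.
\ee
\end{proposition}

\begin{proof}
Let $\tau$ be the kernel representing $T(\mu)=G_\mu V_\lambda$, as in \eqref{free}. For $\lambda\ge\lambda_0$ it suffices to represent $(1+T(\mu))^{-1}$ by a kernel $\omega'$ with $N_1(\omega')\les1$. Then $\omega=1-\tau\omega'$ works, because $a\les b*|V_\lambda|$ and $\|V_\lambda\|_{L^1}=\|V\|_{L^1}$.

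\emph{High energies.} For small $\delta>0$ we have $b(x)\les|x|^{-\delta}$. Hence, for $\lambda\ge1$, $N_0(\tau)\les\lambda^{-\delta}$ and $N_1(\tau)\les1$. So \eqref{neu} applies for large $\lambda$.

\emph{Medium energies.} Only finitely many dyadic $\lambda$ are involved, so we fix one. Fix also $\mu_0\in I$. The operators $T_R=\one_{|x|\le R}T(\mu_0)\one_{|y|\le R}$ converge to $T(\mu_0)$ in norm. By Lemma \ref{inv}, $Q=(1+T_R)^{-1}$ is bounded uniformly for large $R$. Moreover, $Q-1$ is an integral operator supported in $|x|,|y|\le R$. Viewed as a kernel concentrated at $t=0$, $Q$ satisfies $N_0(Q)\les1$ uniformly in $R$, and $N_1(Q)<\infty$.

Let $\eta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put
$$
E(\mu)=\eta\Big(\frac{\mu-\mu_0}\epsilon\Big)(T(\mu)-T_R)Q.
$$
The function $\eta(\frac{\mu-\mu_0}\epsilon)(e^{i\mu t}-e^{i\mu_0t})$ is the Fourier transform of a function with $L^1$ norm $\les\min(1,\epsilon|t|)\le(\epsilon|t|)^{1/2}$. So $E$ is represented by a kernel with finite $N_1$ and with
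$$
N_0\les\epsilon^{1/2}N_1(\tau)+\|T(\mu_0)-T_R\|.
$$
For large $R$ and small $\epsilon$, \eqref{neu} applies to this kernel. For $\mu\in I$ with $|\mu-\mu_0|\le\epsilon$ we have $(1+T(\mu))^{-1}=Q(1+E(\mu))^{-1}$. A finite smooth partition of unity on $I$ now yields $\omega'$.

\emph{Low energies.} For $F$ continuous on $\R^2$ and $\mu\in\mc O$, put
$$
\Pi(\mu)F=(1-\chi_{1/2})F+G_\mu[-\Delta,\chi_{1/2}]F.
$$
This function is annihilated by $\Delta+\mu^2$ on $\{|x|<\frac12\}$. It equals $F$ whenever $(\Delta+\mu^2)F=0$ on $\{|x|<1\}$. Let $A(\mu)F$ be the solution $u$ of $u+G_\mu V^iu=\Pi(\mu)F$ on $\R^2$, which exists and is unique by Lemma \ref{box}. It is holomorphic in $\mu$, and \eqref{boxest} gives
\begin{align*}
|A(\mu)F(x)|&\les w(x)\|F\|_{C(B)},&&|x|\le1,\\
|e^{-i\mu|x|}(A(\mu)F-F)(x)|&\les|x|^{-1/2}\|F\|_{C(B)},&&|x|>1.
\end{align*}
Regard these functionals of $F$ as measures on $B$ and apply \eqref{hol}. We find that $A$ is represented by a kernel $\alpha$ with
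$$
N_1(\alpha,x)\les w(x),\qquad N_0(\alpha-1,x)\les(1+w(x))\jb x^{-1/2}.
$$
Let $\sigma$ represent $G_\mu V^o$. The product $\sigma\alpha$ involves only the measures $\alpha_y$ with $|y|>1$. So by \eqref{free} and \eqref{small2}, after decreasing $\lambda_0$,
$$
N_1(\sigma\alpha)\le\tfrac12,\qquad N_0(\sigma\alpha,x)\les(b*|V_\lambda|)(x).
$$
Set $\omega=\alpha(1+\sigma\alpha)^{-1}$, so that $\omega-1=(\alpha-1-\sigma\alpha)(1+\sigma\alpha)^{-1}$. Then \eqref{om} holds. For the bound on $a$ we use the weight of Lemma \ref{interior} with $\beta<2/q$, for which $w\le1+|x|^{-\beta}$.

To check \eqref{rep}, let $\mu=|\xi|$, $u=e_\lambda(\cdot,\xi)$, and $F=e^{i\xi\cdot x}-G_\mu V^ou$. Then $\Pi(\mu)F=F$ and $u+G_\mu V^iu=F$. Hence $u=A(\mu)F$ and $(1+G_\mu V^oA(\mu))F=e^{i\xi\cdot x}$, as required.
\end{proof}

Let $K(t,x,y)$ be the integral kernel of $e^{it\sqrt{H_\lambda}}\varphi(\sqrt{H_\lambda})$. By \eqref{exp} and \eqref{rep},
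\be\label{KK}
K(t,x,y)=\iint K^0(t+t'-t'',z-z')\,d\omega_x(t',z)\,d\overline{\omega_y}(t'',z').
\ee
Together with \eqref{K0} and \eqref{om}, this gives
\be\label{Kest}
\big\|(1+|t|+|x-y|)^{1/2}K(t,x,y)\big\|_{L^1_t\cap L^\infty_t}\les w(x)w(y).
\ee

\begin{lemma}\label{sob}
For $|s|<1$ we have $\|H^{s/2}Pf\|_{L^2}\les\|f\|_{\dot H^s}$.
\end{lemma}

\begin{proof}
For dyadic $\lambda,\nu$ let $E_\lambda=\one_{[\lambda,2\lambda)}(\sqrt H)$, $E^0_\nu=\one_{[\nu,2\nu)}(\sqrt{-\Delta})$, and $\Lambda=\max(\lambda,\nu)$. Take unit vectors $u$ and $v$ in the ranges of $E_\lambda$ and $E^0_\nu$. By \eqref{exp}, \eqref{rep}, and \eqref{om},
$$
|u|+\lambda^{-2}|Hu|\les\lambda\big(1+(\lambda|x|)^{-\beta}\big).
$$
Also $|\nabla^kv|\les\nu^{k+1}$. With $\zeta=\chi_{1/\Lambda}$ we obtain
$$
\Big|\int Vu\bar v\Big|=\Big|\int(1-\zeta)Vu\bar v+\int(Hu)\zeta\bar v+\int u\Delta(\zeta\bar v)\Big|\les\lambda\nu(\Lambda/\lambda)^\beta.
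$$
The operator $Y=E_\lambda E_\nu^0$ satisfies $HY-Y(-\Delta)=E_\lambda VE_\nu^0$. If $\lambda$ and $\nu$ differ by a factor of at least $4$, the left side has norm $\ge\frac34\Lambda^2\|Y\|$. So in all cases $\|Y\|\les\min(\lambda/\nu,\nu/\lambda)^{1-\beta}$. Take $\beta<1-|s|$ and apply Schur's test.
\end{proof}

For the converse part of the theorem, fix a nonzero $\Phi\ge0$ in $C_c^\infty((0,\infty))$, let $g_0=e^{-|x|^2}$, and define
$$
\mc C_q(V)=\sup_{\lambda>0,\ y\in\R^2}\|\Phi(H_\lambda)\nabla g_0(\cdot-y)\|_{L^q}.
$$

\begin{lemma}\label{res}
If \eqref{V} holds and $H$ has a $p$-wave resonance, then $\mc C_q(V)=\infty$ for all $2<q<\infty$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R^2\setminus\{0\})$ be real. By \eqref{small2} and Schur's test, $\int|V_\lambda||\eta v|^2\le o(1)\|\eta v\|_{H^1}^2$ as $\lambda\to0$. Pairing $H_\lambda v$ with $\eta^2v$ then gives, for small $\lambda$,
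\be\label{cacc}
\|\eta v\|_{H^1}\les\|v\|_{L^2(\supp\eta)}+\|H_\lambda v\|_{L^2(\supp\eta)}.
\ee
For $h\in C_c^\infty(\R^2\setminus\{0\})$ and $z\notin\R$, these two bounds and duality show that
$$
(H_\lambda-z)^{-1}(-\Delta-z)h-h=-(H_\lambda-z)^{-1}V_\lambda h\to0\quad\text{in }L^2.
$$
The orthogonal complement of the functions $(-\Delta-z)h$ is spanned by the Green function of $-\Delta-\bar z$, which is radial. Hence $(H_\lambda-z)^{-1}\to(-\Delta-z)^{-1}$ strongly on the functions orthogonal to all radial ones. That subspace reduces $-\Delta$. By the Stone--Weierstrass theorem, $\Psi(H_\lambda)\to\Psi(-\Delta)$ strongly on it for all $\Psi\in C_0(\R)$.

We may take the resonance $\psi$ and its vector $c$ real. Put $\psi_\lambda=\lambda^{-1}\psi(\cdot/\lambda)$ and $u_\lambda=H_\lambda^{-1}\Phi(H_\lambda)(c\cdot\nabla g_0)$. Then $u_\lambda\to u$ and $H_\lambda u_\lambda\to-\Delta u$ in $L^2$, where $u$ is the corresponding free expression, a Schwartz function. Also
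$$
\int(H_\lambda u_\lambda)\chi\psi_\lambda=\int u_\lambda[-\Delta,\chi]\psi_\lambda.
$$
Suppose that $\mc C_q(V)<\infty$. Then $H_\lambda u_\lambda$ converges weakly in $L^q$. Since $q'<2$ and $|\psi_\lambda|\les1/|x|$, we have $\psi_\lambda\to\psi_*=c\cdot\nabla\log|x|$ in $L^{q'}_{loc}$. By \eqref{cacc}, $[-\Delta,\chi]\psi_\lambda$ converges weakly in $L^2$. So the identity passes to the limit. As $-\Delta(\chi\psi_*)=[-\Delta,\chi]\psi_*-2\pi c\cdot\nabla\delta_0$, the limit says that $c\cdot\nabla u(0)=0$. However,
$$
c\cdot\nabla u(0)=-\frac1{4\pi^2}\int\frac{(c\cdot\xi)^2}{|\xi|^2}\Phi(|\xi|^2)\widehat{g_0}(\xi)\,d\xi<0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} As $|y|\to\infty$, the operators $-\Delta+V(\cdot+y)$ tend to $-\Delta$ in the strong resolvent sense. Therefore bounded functions of them that are continuous away from $0$ converge strongly. By translation invariance of the norms and Fatou's lemma, each of \eqref{rev}--\eqref{inC} implies the same estimate for $V=0$.

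For $V=0$, Knapp's example forces $\frac2r+\frac1q\le\frac12$ in \eqref{dir}. In \eqref{rev} it gives $\delta^{-3/q}\les\delta^{-1/2}$ as $\delta\to0$, so $q\ge6$. A sum of $N$ distant time translates of one wave gives $N^{1/r}\les N^{1/2}$, so $r\ge2$. In \eqref{inS} and \eqref{inC}, time reflection allows us to integrate over all $\tau\in\R$. Since $\|K^0(\cdot,x)\|_{L^r_t}\sim|x|^{-1/2}$ for large $x$, the free estimates force $q_1>4$ and, by duality, $q_2'>4$.

All four estimates are scale invariant, so they pass to $H_\lambda$ with the same constant. Take $f=\partial_jg_0(\cdot-y)$, or $F=k(\tau)f$ with a suitable $\hat k\in C_c^\infty((0,\infty))$. Integrating the resulting wave against a Schwartz function of $t$ produces $\Phi(H_\lambda)f$. So $\mc C_q(V)$, respectively $\mc C_{q_1}(V)$, is finite. By Lemma \ref{res} there is no $p$-wave resonance.

From now on assume that there is no $p$-wave resonance. Choose $\varphi$ so that $\sum_\lambda\varphi(\mu/\lambda)=1$ for $\mu>0$. In \eqref{Kest} we may take $w=1+|x|^{-\beta}$, with $\beta>0$ as small as we wish. By Lemma \ref{sob}, for (a) it suffices to bound $u=e^{it\sqrt H}Pf$ by $\|H^{s/2}Pf\|_{L^2}$. This also covers $S(t)$, because $0<s<1$. Let $u_\lambda=\varphi(\sqrt H/\lambda)u$.

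\emph{Proof of \eqref{rev}.} Define $f^0$ by $\widehat{f^0}=\tilde f$, so that $\|f^0\|_{\dot H^s}=\|H^{s/2}Pf\|_{L^2}$. Let $u^0=e^{it\sqrt{-\Delta}}f^0$, with dyadic pieces $u^0_\lambda$. In rescaled variables, \eqref{exp} and \eqref{rep} say that $u_\lambda(t,x)=\int u^0_\lambda(t+t',y)\,d\omega_x(t',y)$. For $2\le r\le\infty$, the Plancherel and Bernstein inequalities in $t$ then give
$$
\|(u_\lambda-u_\lambda^0)(\cdot,x)\|_{L^r_t}\le a(x)\|u_\lambda^0\|_{L^\infty_xL^r_t}\les a(x)\|u^0_\lambda(0)\|_{L^2}.
$$
In the original variables, $\|u_\lambda-u^0_\lambda\|_{L^q_xL^r_t}\les\lambda^s\|u^0_\lambda(0)\|_{L^2}$ for all $4<q<\infty$. So the map $f^0\mapsto u-u^0$, defined by these formulas for arbitrary $f^0$, takes $\dot B^s_{2,1}$ to $L^q_xL^r_t$. Real interpolation in $q$, with $r$ fixed, gives
\be\label{diff}
\|u-u^0\|_{L^{q,2}_xL^r_t}\les\|f^0\|_{\dot H^s},\qquad4<q<\infty,\quad2\le r\le\infty.
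\ee

It remains to bound $u^0$ for $q\ge6$. When $r=2$, use Plancherel's theorem in $t$, Minkowski's inequality, and the Stein--Tomas bound $\|\widehat{g\,d\vartheta}\|_{L^q}\les\|g\|_{L^2(S^1)}$. For $q>6$, Bernstein's inequality and the same interpolation give the $L^{q,2}_xL^r_t$ bound for all $2\le r\le\infty$. The embedding $\dot H^{1/2-1/r}(\R)\subset L^{r,2}(\R)$ reduces the remaining claims with $2<r<\infty$ to $r=2$. Finally, it is proved in \cite{ALW} that
$$
\Big\|\sup_{0<t<1}|e^{it\sqrt{-\Delta}}f|\Big\|_{L^6(\R^2)}\les\|f\|_{H^{2/3}}.
$$
After rescaling, this is the free case $(q,r)=(6,\infty)$.

\emph{Proof of \eqref{dir}.} In rescaled variables, the operators $U(t)=w^{-1}e^{it\sqrt{H_\lambda}}\varphi(\sqrt{H_\lambda})$ are bounded on $L^2$. By \eqref{Kest}, $\|U(t)U(t')^*\|_{L^1\to L^\infty}\les\jb{t-t'}^{-1/2}$. Under these two hypotheses, \cite[Theorem 1.2]{KT} gives $\|U(t)f\|_{L^r_tL^q_x}\les\|f\|_{L^2}$ whenever $\frac2r+\frac1q\le\frac12$, including $q=\infty$. Use the pair $(r,q)$ outside $B$. Inside $B$, use the pair $(r,\infty)$ and $w\in L^q(B)$. Scaling back, we get
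$$
\|u_\lambda\|_{L^r_tL^q_x}\les\lambda^s\|\one_{[\lambda/2,2\lambda]}(\sqrt H)f\|_{L^2}.
$$
The function $u_\lambda$ has time frequencies in $[\lambda/2,2\lambda]$. For $r<\infty$, the $L^q_x$-valued Littlewood--Paley inequality in $t$ and $q,r\ge2$ give $\|u\|_{L^r_tL^q_x}^2\les\sum_\lambda\|u_\lambda\|^2_{L^r_tL^q_x}$. For $r=\infty$, sum by real interpolation in $q$ at each fixed time.

\emph{Proof of \eqref{inS}.} Assume the free estimate. Then $q_1,q_2'>4$, and
$$
\theta=\frac1{r_2}-\frac1{r_1}=\frac2{q_1}+\frac2{q_2'}\in(0,1).
$$
It suffices to bound the difference between the perturbed and the free operators. Put $\gamma=\omega-1$. By \eqref{KK} and \eqref{K0}, the $L^1_t\cap L^\infty_t$ norm of $K(t,x,y)-K^0(t,x-y)$ is at most a constant times
\be\label{three}
\int\jb{z-y}^{-1/2}d|\gamma_x|(t',z)+\int\jb{x-z}^{-1/2}d|\gamma_y|(t',z)+a(x)a(y).
\ee
By H\"older's inequality and \eqref{om}, the first and third terms are kernels of bounded operators $L^{p_2}\to L^{p_1}$ for all $4<p_1,p_2'<\infty$. So is the second, by duality.

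Let $\frac1m=1-\theta$. In the original variables, let $D_\lambda(x,y)$ be the $L^m_t$ norm of the difference between the kernel of $S(t)\varphi(\sqrt H/\lambda)$ and its free counterpart. By scaling,
$$
\|D_\lambda\|_{L^{p_2}\to L^{p_1}}\les\lambda^{\theta-2/p_1-2/p_2'},\qquad4<p_1,p_2'<\infty.
$$
The exponent of $\lambda$ vanishes on an open segment and changes sign across it. By Bourgain's summation argument \cite{Bou}, $\sum_\lambda D_\lambda$ is of restricted weak type at every point of this segment. Marcinkiewicz interpolation along the segment gives a bound $L^{q_2}\to L^{q_1}$, since $q_2<q_1$. Young's inequality in $t$ finishes the proof.

\emph{Proof of \eqref{inC}.} By the same argument, it suffices to write $(K-K^0)f$ as an integral operator applied to $\nabla f$, whose $L^1_t\cap L^\infty_t$ norm has the mapping properties of \eqref{three}. We work in rescaled variables, with $\mu=|\xi|\in I$ and $h=\overline{G_\mu}f$. The equation for $e_\lambda$ gives $\tilde f=\hat f-\int\overline{e_\lambda}V_\lambda h$. Since $V_\lambda e_\lambda=(\Delta+\mu^2)e_\lambda$, integrating by parts against $\chi h$ gives
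$$
\tilde f(\xi)=\hat f(\xi)-\int\overline{e_\lambda(z,\xi)}f^\sharp_\mu(z)\,dz,\qquad f_\mu^\sharp=(1-\chi)V_\lambda h-\chi f+[\Delta,\chi]h.
$$
With a scalar product understood in the first two formulas, we have
$$
f=-\nabla G_0*\nabla f,\qquad h=-\mu^{-2}\nabla(\overline{G_\mu}-G_0)*\nabla f,\qquad\nabla h=\overline{G_\mu}*\nabla f.
$$
The singularities of $\nabla\overline{G_\mu}$ and $\nabla G_0$ at the origin cancel. So by \eqref{hol} their difference is, on $I$, the Fourier transform of a function with $L^1_t$ norm $\les\jb x^{-1/2}$. Hence $f^\sharp_\mu(z)=\iint e^{i\mu t}k(t,z,y)\cdot\nabla f(y)\,dt\,dy$, where
$$
\iint w(z)|k(t,z,y)|\,dt\,dz\les\jb y^{-1/2}+(b*|V_\lambda|)(y).
$$
The right side is bounded in $L^{p_2'}$. By \eqref{exp} and \eqref{rep},
\begin{multline*}
(K-K^0)f(t,x)=\int(K^0f)(t+t',z)\,d\gamma_x(t',z)\\
-\iiint K(t+t',x,z)\,k(t',z,y)\cdot\nabla f(y)\,dt'\,dz\,dy.
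\end{multline*}
By \eqref{K0} for $\varphi(\mu)/\mu^2$, the first term, written in terms of $\nabla f$, is controlled by the first term of \eqref{three}. For the second, use \eqref{Kest}, Minkowski's inequality, and $\sup_z\|w(x)\jb{x-z}^{-1/2}\|_{L^{p_1}_x}\les1$.
\end{proof}

\section{Proof of the decay estimates}\label{secdecay}
In this section $\ell V\in L^1$, $V\in L^p$, and there is no $p$-wave resonance. Let $\mc N_+$ be the space of solutions of $H\psi=0$ in $X_{-1/2}$. By Liouville's theorem, these are the $\psi\in X_{-1/2}$ for which $\psi+\Gamma_-V\psi$ is constant.

\begin{lemma}\label{grow}
Either $\mc N_+=\mc N$, or $\mc N_+=\mc N\oplus\C\psi_0$, where $\psi_0/h\to1$ at infinity for $h=\ell$ or for $h=1$.
\end{lemma}

\begin{proof}
Let $\Gamma_0=\Gamma_-+\frac1{2\pi}\log\jb x=\Gamma_++\frac1{2\pi}\log\jb y$. Up to a term $O(\log_-|x-y|)$, \eqref{Gam} gives
$$
|\Gamma_-|\les\ell(x),\qquad|\Gamma_+|\les\ell(y),\qquad|\Gamma_0|\les\min(\ell(x),\ell(y)).
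$$
So the tails of $\Gamma_-V$ and $\Gamma_0V$ tend to zero on $\ell X_0$, and those of $\Gamma_+V$ and $\Gamma_0V$ tend to zero on $X_0$.

Let $\psi\in\mc N_+$. The bootstrap gives $\psi\in\ell X_0$. By dominated convergence, $\psi/\ell\to c_1(\psi):=\frac1{2\pi}\int V\psi$. If $c_1(\psi)=0$, then $\psi+\Gamma_0V\psi$ is constant, so $\psi$ is bounded by the bootstrap. In this case $\psi+\Gamma_+V\psi$ equals a constant $c_0(\psi)$, and $\psi\to c_0(\psi)$ at infinity by \eqref{Gam} and \eqref{small1}. If also $c_0(\psi)=0$, a third bootstrap gives $\psi\in X_1$, so $\psi\in\mc N$.

Finally, let $\psi,\psi'\in\mc N_+$ with $c_1(\psi)=0$. Pair $\psi+\Gamma_+V\psi$ with $V\psi'$, and pair $\psi'+\Gamma_-V\psi'$ with $V\psi$. The integrals converge absolutely, and they agree because $\Gamma_-$ is the transpose of $\Gamma_+$. Thus $c_0(\psi)c_1(\psi')=0$. If $c_1\not\equiv0$, it follows that $\ker c_1=\mc N$. Otherwise $c_0$ is defined on all of $\mc N_+$ and has kernel $\mc N$.
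\end{proof}

\begin{lemma}\label{better}
The weight $w_\lambda=1$ is admissible. If zero is regular, so is $w_\lambda(x)=\min(1,\ell(x)/\ell(1/\lambda))$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma \ref{interior}. By that lemma we may assume that $R$ is large. The function $U+\Gamma_-VU-\Gamma_-(zU+g)$ is constant, and $|zU|\les MR^{-3/2}\jb y^{-1/2}\one_{|y|\le2R}$. For $|x|\le R/2$ and $R\le|y|\le2R$ we have $|\nabla_y\Gamma_-|\les\jb x/R^2$. Using also \eqref{comm} and \eqref{Gam}, we get
$$
\|\Gamma_-(zU+g)\|_{X_{-1/2}}\les MR^{-1/2}.
$$
The map $(U,c)\mapsto U+\Gamma_-VU-c$ from $X_{-1/2}\times\C$ to $X_{-1/2}$ is Fredholm. So $U$ is within $O(MR^{-1/2})$ of $\mc N_+$ in that norm. In other words,
$$
U=\kappa\psi_0+n+\rho,\qquad n\in\mc N,\qquad|\rho(x)|\les M(\jb x/R)^{1/2},
$$
where the first term is absent if $\mc N_+=\mc N$. Evaluating at $|x|=2R$, where $U=0$, gives
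\be\label{kappa}
|\kappa|h(R)\les M+R^{-2}\|n\|_{X_2}.
\ee
If zero is regular, then $n=0$ and $h=\ell$. So $|U|\les M\ell(x)/\ell(R)$, as claimed.

In general we must bound $n$. We claim that $|\int_{|x|\le2R}\psi_0\psi_j|\les h(R)$. Let $f^\circ$ denote the average of $f$ over circles centered at the origin. The average of $\log|x-y|$ in $x$ is $\log\max(|x|,|y|)$. Therefore
\begin{align*}
(\psi_0-\psi_0^\circ)(x)&=\frac1{2\pi}\int\log\frac{|x-y|}{\max(|x|,|y|)}\,V\psi_0\,dy,\\
\psi_j^\circ(x)&=\frac1{2\pi}\int\log_+\frac{|y|}{|x|}\,V\psi_j\,dy.
\end{align*}
By scaling and Fubini's theorem,
$$
\int|\psi_0-\psi_0^\circ|\frac{dx}{|x|^2}\les\int|V\psi_0|<\infty,\qquad\int|\psi_j^\circ|\,dx\les\int|y|^2|V\psi_j|<\infty.
$$
Over a centered disc, $\int\psi_0\psi_j=\int(\psi_0-\psi_0^\circ)\psi_j+\int\psi_0^\circ\psi_j^\circ$. This proves the claim.

Also $\int_{|x|\le2R}|\rho\psi_j|\les M$. The Gram matrix of the $\psi_j$ on $\{|x|\le2R\}$ is uniformly invertible for large $R$. So \eqref{orth} gives $\|n\|_{X_2}\les M+|\kappa|h(R)$. Combined with \eqref{kappa}, this shows that $\|n\|_{X_2}+|\kappa|h(R)\les M$. Hence $|U|\les M$.
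\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $S_\lambda(t)=S(t)\varphi(\sqrt H/\lambda)$ and $d=|x-y|$. Rescaling \eqref{Kest} gives, for $1\le m\le\infty$,
\be\label{Sl}
\big\|(1+\lambda|t|+\lambda d)^{1/2}S_\lambda(t)(x,y)\big\|_{L^m_t}\les\lambda^{1-1/m}w_\lambda(x)w_\lambda(y).
\ee

(a) Take $w_\lambda=1$. Then \eqref{disp} is contained in \eqref{Kest}. Summing $\lambda^{1-1/m}\jb{\lambda d}^{-1/2}$ over $\lambda$ gives \eqref{Lm}. For every $\Lambda>0$, the sum over $\lambda\le\Lambda$ is $O((\Lambda/d)^{1/2})$ in $L^\infty_t$, and the rest is $O((\Lambda d)^{-1/2})$ in $L^1_t$. This gives the $L^{2,\infty}_t$ bound. Finally, $|e(x,\xi)|\les1$ by Proposition \ref{structure}. So Plancherel's theorem in $t$ gives \eqref{rev} for $(q,r)=(\infty,2)$, with $\|H^{1/4}Pf\|_{L^2}$ on the right. Sobolev embedding in $t$ and Lemma \ref{sob} complete the proof.

(b) Take the second weight of Lemma \ref{better} and assume $|y|\le|x|$. By \eqref{Sl},
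$$
\int_T^\infty|S(t)(x,y)|\,dt\les\Sigma_T:=\sum_\lambda w_\lambda(x)w_\lambda(y)\jb{\lambda(T+d)}^{-1/2}.
$$
The terms with $\lambda\jb x<1$ contribute at most $\ell(x)\ell(y)\sum_{\lambda\jb x<1}\ell(1/\lambda)^{-2}\les\ell(y)$. The others contribute $\les1+\log_+\frac{\jb x}{T+d}$. This is $O(1)$ unless $d<\jb x/2$, in which case $\ell(x)\sim\ell(y)$. Hence $\Sigma_T\les\mc G_T$, which is \eqref{int}. For $T\ge1$ we also have
$$
\Sigma_T\le\ell(x)\ell(y)\sum_\lambda\ell(1/\lambda)^{-2}\jb{\lambda T}^{-1/2}\les\frac{\ell(x)\ell(y)}{\ell(T)},
$$
which is \eqref{tail}.

For \eqref{max}, take a measurable function $t(x)$ and put
$$
A_\lambda f(x)=\big(e^{it\sqrt H}\varphi(\sqrt H/\lambda)f\big)(x)\big|_{t=t(x)}.
$$
Applying \eqref{Kest} to the kernel of $A_\lambda A_\lambda^*$, we get $\sum_\lambda\lambda^{-2}\|A_\lambda^*g\|_{L^2}^2\les\iint\Sigma_0|g(x)g(y)|$. The Cauchy--Schwarz inequality then gives \eqref{max}.

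For \eqref{cos}, let $v=\cos(t\sqrt{-\Delta})f$. The free bound $\|v\|_{L^\infty_xL^1_t}\les\|\nabla f\|_{L^1}$ is proved in \cite[Section 3 and Appendix B]{Bec}. Duhamel's formula reads
$$
C(t)f=Pv(t)-\int_0^tS(t-\tau)Vv(\tau)\,d\tau.
$$
The integral is controlled by \eqref{int}, since $\sup_x\int\mc G_0(x,y)|V(y)|\,dy<\infty$. When $\ell V\in L^1$ and $V\in L\log L$, there are finitely many negative eigenvalues \cite{Sh}. Their eigenfunctions are bounded and decay exponentially, and zero is not an eigenvalue. So $P$ is bounded on $L^\infty_xL^1_t$, and \eqref{cos} follows.
\end{proof}

\appendix
\section{Invertibility at positive energies}\label{appA}
\begin{proof}[Proof of Lemma \ref{inv}]
We follow Agmon's scheme, in the form used in \cite{GS}. The operator $G_\mu V$ maps bounded Borel functions compactly into $C_0(\R^2)$. So it suffices to show that a bounded solution of $u=-G_\mu f$, $f=Vu$, vanishes. Put
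$$
\sigma(r)=\int_{S^1}|\hat f(r\vartheta)|^2d\vartheta=2\pi\iint J_0(r|x-y|)f(x)\overline{f(y)}\,dx\,dy.
$$
Since $\int\bar f\,G_\mu f=-\int V|u|^2$ is real, $\sigma(\mu)=0$. For $r$ near $\mu$ we have $|J_0(rd)-J_0(\mu d)|\les|r-\mu|^{1/2}$ uniformly in $d\ge0$. So $\sigma(r)\les|r-\mu|^{1/2}$, and $\hat u=-\hat f/(|\xi|^2-\mu^2)$ is locally integrable.

Let $R$ be large. By Plancherel's theorem, the part of $u$ with $||\xi|-\mu|>1/R$ has $L^2$ norm $\les R^{1/4}$. For the rest we use the trace bound $\|\widehat{g\,d\vartheta}\|_{L^2(|x|\le R)}\les R^{1/2}\|g\|_{L^2(S^1)}$. It bounds the $L^2(|x|\le R)$ norm by
$$
R^{1/2}\int_{|r-\mu|\le1/R}|r-\mu|^{-3/4}dr\les R^{1/4}.
$$
Hence $\jb x^{-1/3}u\in L^2$.

By \cite[Theorem 3]{KoT}, if $V\in L^p(\R^2)$ with $1<p\le\frac32$, then every $H^1_{loc}$ solution of $Hu=\mu^2u$ with $\jb x^{\delta-1/2}u\in L^2$ for some $\delta>0$ is zero. Thus $u=0$.
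\end{proof}

\section{Two counterexamples}
\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Only the regularity of zero and the failure of the estimates need proof. In the variable $\tau=\log|x|$, the $k$-th angular mode of a zero energy solution satisfies $u''=(k^2+W)u$, where $W=-\tau^{-2}\one_{\tau>2}$. For $k\ne0$ we have $k^2+W\ge\frac34$, so the solution that is regular at the origin is unbounded. For $k=0$ the regular solution $u_0$ equals $1$ for $\tau\le2$. For $\tau>2$ it equals $A\tau^{1/2}\cos(\frac{\sqrt3}2\log\tau+A')$ with $A\ne0$. So zero is regular. Moreover, $u_0$ has arbitrarily large zeros $T$, and $|u_0'(T)|\sim T^{-1/2}$ at these zeros.

Fix such a $T$ and let $\mu\sim e^{-T}$. Let $u_\mu$ be the radial solution of $Hu=\mu^2u$ that equals $1$ at the origin, so $u_\mu''=(W-\mu^2e^{2\tau})u_\mu$. Since $|W|\le\frac14$, solutions of $u''=Wu$ grow at most like $e^{|\tau-\tau'|/2}$ between $\tau'$ and $\tau$. By variation of constants, $Y(\tau)=e^{(\tau-T)/2}(|u_\mu|+|u_\mu'|)$ satisfies
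$$
Y(\tau)\les T^{-1/2}+\int_{-\infty}^\tau e^{\tau'-T}Y(\tau')\,d\tau',\qquad\tau\le T.
$$
Gronwall's inequality gives $Y(T)\les T^{-1/2}$. In the variable $\rho=\mu|x|$, the function $v=\rho^{1/2}u_\mu$ solves $v''+v=O(\rho^{-2})v$. So $|v|\les T^{-1/2}$ for $|x|\ge e^T$.

For $|\xi|=\mu$, the radial part of $e(\cdot,\xi)$ is $e(0,\xi)u_\mu$. At infinity it has the form $J_0(\rho)+cH_0^{(1)}(\rho)+o(\rho^{-1/2})$, whose incoming part has a fixed amplitude. Hence $|e(0,\xi)|^2\gtrsim T$.

Let $g\ge0$ be a radial bump supported in $B$, where $u_\mu=J_0(\mu|x|)\approx1$. Then $|\tilde g(\xi)|^2\gtrsim T$ for $|\xi|\sim e^{-T}$. For $\varphi\ge0$ and $\lambda\sim e^{-T}$, \eqref{exp} gives $\langle\varphi(\sqrt H/\lambda)g,g\rangle\gtrsim T\lambda^2$. This contradicts \eqref{disp}. Also, the sine transform of $\langle S(t)g,g\rangle$ is a multiple of $|\tilde g|^2$, which is unbounded. So this continuous function of $t$ is not integrable at infinity, contradicting \eqref{int} and \eqref{tail}.

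(b) We first construct compactly supported potentials $W$ that have a $p$-wave resonance and arbitrarily small norm in $\mc X=L^1\cap L^\infty(\R^2;\R)$. Let $D$ be the disc of small radius $\rho$ about $(1,0)$, and let $*$ denote reflection in the line $x_1=0$. On $D\times D$, the symmetric kernel $G_0(x-y)-G_0(x-y^*)$ is $\gtrsim\log(1/\rho)$. So its top eigenvalue $\kappa$ on $L^2(D)$ is $\gtrsim\rho^2\log(1/\rho)$, with an eigenfunction $\phi>0$. Then $G_0(\phi-\phi^*)$ is a $p$-wave resonance for $W=-\kappa^{-1}\one_{D\cup D^*}$, and $\|W\|_{L^1}\les1/\log(1/\rho)$. A dilation makes $\|W\|_{L^\infty}$ small as well.

The quantity $\mc C_q$ is translation invariant, and it is lower semicontinuous under strong resolvent convergence. So the sets
$$
\mc F_N=\{V\in\mc X:\mc C_{2+1/N}(V)\le N\}
$$
are closed. They are nowhere dense. Indeed, for $V\in\mc X$ and $W$ as above, Lemma \ref{res} gives
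$$
\liminf_{|y|\to\infty}\mc C_q(V+W(\cdot-y))=\liminf_{|y|\to\infty}\mc C_q(V(\cdot+y)+W)\ge\mc C_q(W)=\infty.
$$
If \eqref{rev} or \eqref{dir} holds for $V\in\mc X$, then $\mc C_q(V)<\infty$, as in the proof of Theorem \ref{main}. Interpolating with the trivial $L^2$ bound, we see that $V$ then lies in some $\mc F_N$.

By Baire's theorem there is $V_0$ such that $V_0+\gamma g_0\notin\bigcup_N\mc F_N$ for all rational $\gamma$. The sets $\{\gamma\in\R:V_0+\gamma g_0\in\mc F_N\}$ are then closed and nowhere dense. So the estimates fail for uncountably many $\gamma$.

On the other hand, for a bounded potential, a $p$-wave resonance and its gradient are $O(1/|x|)$. By Green's identity, resonances belonging to different values of $\gamma$ are orthogonal in $L^2(g_0\,dx)$. So only countably many $\gamma$ give a resonance, and the required potential exists.
\end{proof}

\end{document}
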